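\documentclass[11pt]{article}
\usepackage[paper=a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Prtk}{\mathcal{P}}
\newcommand{\Sweep}{\ensuremath{\mathtt{Sweep}}}

\title{Barter Exchange with Bounded Trading Cycles: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$k$-barter exchange} problem, every agent holds one item and
reports which other items she would accept for it, and a mechanism reallocates
the items along trading cycles of length at most $k$. Emek and Shpiro (2024)
proved that for all constants $k \geq 3$ and $\epsilon > 0$, some deterministic
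truthful mechanism approximates the optimal social welfare within ratio
$k - 1 + \epsilon$ in polynomial time.

We give a short, self-contained proof of this theorem, with the same runtime
bound. The mechanism has one rule, which it applies along a list fixed in
advance. The approximation ratio follows from one inequality, without any case
analysis: counting edges in a graph on the agents shows at once that a far from
optimal exchange has an improvement that is small and that leaves no trading
agent behind. We also derive the extension of the theorem to agents who prefer
short cycles.
\end{abstract}

\section{Introduction}
\label{section:introduction}
In a barter market, goods change hands and money does not. A standard
abstraction of such markets comes from the work of Roth, S\"{o}nmez, and
\"{U}nver on kidney exchange \cite{RSU05}: each agent brings one item and is
equally happy with any item on her private wish list. Trade takes place along
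cycles, and because one defection ruins a whole cycle, the cycle length is
limited to a small constant $k$ \cite{RSU05, Hat05, RSU07}.

For $k = 2$, maximum matchings yield a mechanism that is optimal, truthful, and
computationally efficient \cite{RSU05}. For $k \geq 3$, optimality is still
compatible with truthfulness \cite{Hat05}, but it is NP-hard to attain
\cite{ABS07}. A greedy choice of cycles is truthful and has approximation ratio
$k$. Emek and Shpiro \cite{ES24} were the first to beat this ratio with an
efficient truthful mechanism, and the purpose of the current paper is to
simplify the proof of their result.

\subsection{Model and Problem}
\label{section:model}
We work in the model of \cite{ES24}. Fix a \emph{length bound} $k \geq 3$. An
\emph{exchange} is a permutation $\pi$ of the agent set $[n]$ with no cycle
longer than $k$; agent $i$ receives the item of agent $\pi(i)$. The cycles of
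length at least $2$ are the \emph{trading cycles} of $\pi$, and the agents in
$\Prtk_{\pi} = \{ i : \pi(i) \neq i \}$ \emph{partake} in $\pi$. Given a vector
$W$ of \emph{wish lists} $W_{i} \subseteq [n] - \{ i \}$, an exchange (or a
single trading cycle) \emph{respects} $W$ if it maps each of its partaking
agents $i$ into $W_{i}$.

In the \emph{$k$-barter exchange ($k$-BE)} problem, agent $i$ has a private wish
list $W^{*}_{i}$. Her utility is $1$ if $\pi(i) \in W^{*}_{i}$, it is $0$ if
$\pi(i) = i$, and it is $-\infty$ otherwise. The \emph{social welfare} is the sum
of the utilities, so it equals $|\Prtk_{\pi}|$ whenever $\pi$ respects $W^{*}$.

A \emph{mechanism} $f$ deterministically maps the reported vector $W$ to an
exchange $f(W)$ that respects $W$; this requirement makes $f$ individually
rational. As in \cite{RSU05, ES24}, every report is assumed to satisfy
$W_{i} \subseteq W^{*}_{i}$. The mechanism is \emph{truthful} if reporting
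$W^{*}_{i}$ is a dominant strategy for every agent $i$. It therefore suffices to
show that $i$ never prefers $f(W')$ to $f(W)$ when $W'$ is obtained from $W$ by
\emph{shortening} $W_{i}$, that is, by replacing it with a subset and keeping
the other lists. The mechanism has \emph{approximation ratio} $r$ if no exchange
that respects $W^{*}$ has more than $r$ times the social welfare of $f(W^{*})$,
and it is \emph{efficient} if it runs in time polynomial in $n$.

\paragraph{General Length Functions.}
The \emph{$(k, \lambda)$-BE} problem has an additional parameter, a
non-increasing \emph{length function}
$\lambda : \{ 2, \dots, k \} \to (0, 1]$. A wished item received through a cycle
of length $\ell$ is now worth $\lambda(\ell)$. The $k$-BE problem corresponds to
the \emph{uniform} function $\lambda \equiv 1$. A non-constant $\lambda$ is
called \emph{non-uniform}, and for such $\lambda$ we put
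\[
\rho(\lambda)
\, = \,
\max_{2 \leq \ell < \ell' \leq k \, : \, \lambda(\ell) > \lambda(\ell')}
\max \left\{
\frac{\ell' \lambda(\ell')}{\lambda(\ell)}, \;
\frac{\ell - 1}{\ell} \cdot \frac{\ell' \lambda(\ell')}{\lambda(\ell)} + 1
\right\} .
\]

\subsection{Our Contribution}
\label{section:contribution}
We reprove the main theorem of Emek and Shpiro and its extension to non-uniform
length functions. Both are stated for $\epsilon \leq 1$, which clearly covers
larger $\epsilon$ too.

\begin{theorem}[{\cite[Thm.~1.2]{ES24}}]
\label{theorem:uniform}
For all $k \geq 3$ and $0 < \epsilon \leq 1$, there is a truthful $k$-BE
mechanism that runs in time $n^{O(k^{2} / \epsilon)}$ and has approximation
ratio $k - 1 + \epsilon$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.4]{ES24}}]
\label{theorem:non-uniform}
For all $k \geq 3$, $0 < \epsilon \leq 1$, and non-uniform $\lambda$, there is a
truthful $(k, \lambda)$-BE mechanism that runs in time
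$n^{O(k^{2} / \epsilon)}$ and has approximation ratio
$\max \{ k - 1 + \epsilon, \rho(\lambda) \}$.
\end{theorem}

The only earlier proof that we know of is the original one, and we owe it the
following ideas. The mechanism is a local search that never drops a partaking
agent and breaks ties independently of the reports. Its output is compared with
an optimum one connected component at a time, using the edge count of a spanning
tree. For non-uniform $\lambda$, a greedy phase over the short cycles comes
first. No result of \cite{ES24} is invoked in our proofs.

The main simplification lies in the approximation analysis. One has to find an
improvement that is both \emph{small} and \emph{loyal}, the latter meaning that
it drops no agent. The argument in \cite[Sec.~4.1]{ES24} uses a weighted graph
whose nodes are trading cycles, so loyalty has to be recovered from node degrees.
It branches on whether a component is a singleton, whether the optimum gains on
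it, whether some degree falls short of the corresponding weight, and whether the
component is large, and it needs two different counting bounds.

We take the \emph{agents} as the nodes instead. The number of agents that an
improvement would drop then appears as a term of the edge count, with coefficient
$k$, in an inequality whose right-hand side is $k$. This single inequality,
\eqref{equation:key} below, gives both loyalty and smallness. It needs no
weights, degrees, or cases, and it does not use the optimality of the exchange we
compare with.

The mechanism also becomes simpler. One rule replaces the two improvement rules
of \cite{ES24}, and the order in which candidates are examined is fixed before
any report is read. Shortening a wish list can then only veto some candidates, so
truthfulness is verified directly. The reduction to independent sets in claw free
graphs and the framework of \cite[Sec.~3]{ES24} are not needed.

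\paragraph{Forming Small Coalitions.}
The upper bounds of \cite{ES24} hold in a broader setting, where the input is an
arbitrary family of admissible cycles of length at most $k$ and an agent may hide
any of the cycles that contain her. Our proofs cover this setting as well: read
``respects $W$'' as ``uses only admissible cycles'', and read ``shortening
$W_{i}$'' as ``hiding cycles that contain $i$''.

\subsection{Paper's Organization}
Sec.~\ref{section:preliminaries} defines the one operation that the mechanism
performs. Thm.~\ref{theorem:uniform} is proved in Sec.~\ref{section:uniform}, and
Thm.~\ref{theorem:non-uniform} is deduced from it in
Sec.~\ref{section:non-uniform}. Further connections to the literature are
collected in Sec.~\ref{section:related-work}.

\section{Preliminaries}
\label{section:preliminaries}
A set $S \subseteq [n]$ is \emph{closed} under an exchange $\pi$ if every trading
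cycle of $\pi$ lies either inside $S$ or outside $S$.

\begin{definition*}[extend, adopt]
An exchange $\tau$ \emph{extends} an exchange $\pi$ if $\Prtk_{\tau}$ is closed
under $\pi$ and $\Prtk_{\tau} \not\subseteq \Prtk_{\pi}$. In this case, to
\emph{adopt} $\tau$ is to discard the trading cycles of $\pi$ that lie inside
$\Prtk_{\tau}$ and add those of $\tau$.
\end{definition*}

The retained cycles are disjoint from $\Prtk_{\tau}$, and the agents of the
discarded cycles all belong to $\Prtk_{\tau}$. This gives the following.

\begin{observation}
\label{observation:adopt}
Adopting $\tau$ turns $\pi$ into an exchange whose set of partaking agents is
$\Prtk_{\pi} \cup \Prtk_{\tau} \supsetneq \Prtk_{\pi}$. If $\pi$ and $\tau$
respect $W$, then so does the new exchange.
\end{observation}

\section{Upper Bound for the Uniform Length Function}
\label{section:uniform}

\paragraph{The \Sweep{} Mechanism.}
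Let $L$ be the lexicographically ordered list of all exchanges over $[n]$ with at
most $t = \lfloor k^{2} / \epsilon \rfloor$ partaking agents. This list does not
depend on the reports. On input $W$, the mechanism \Sweep{} acts as follows.
\begin{quote}
Start with the identity exchange $\pi$ and make $n + 1$ passes over $L$. On
reaching an entry $\tau$, adopt it if it respects $W$ and extends the current
$\pi$. Output the final $\pi$.
\end{quote}
The output respects $W$ by Obs.~\ref{observation:adopt}. An entry $\tau$ is
determined by $t$ pairs $(i, \tau(i))$, repetitions allowed, so
$|L| \leq n^{2 t}$ and the runtime is $n^{O(k^{2} / \epsilon)}$.

\begin{lemma}
\label{lemma:truthful}
Let $W'$ be obtained from $W$ by shortening $W_{i}$. If agent $i$ does not
partake in $\Sweep(W)$, then $\Sweep(W') = \Sweep(W)$. In particular, \Sweep{} is
truthful.
\end{lemma}
\begin{proof}
By Obs.~\ref{observation:adopt}, agent $i$ partakes in none of the entries
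adopted on input $W$, so these entries respect $W'$ too. An entry that does not
respect $W$ does not respect $W'$ either. By induction on the steps, the two
runs thus adopt the same entries at the same steps. Truthfulness follows because
an agent who does partake already has the highest possible utility.
\end{proof}

\subsection{Bounding the Approximation Ratio}
The approximation guarantee rests on a statement about two arbitrary exchanges.

\begin{lemma}
\label{lemma:key}
Let $\pi$ and $\sigma$ be exchanges with
$|\Prtk_{\sigma}| > (k - 1 + \epsilon) |\Prtk_{\pi}|$. Then some trading cycles
of $\sigma$ form an exchange $\tau \in L$ that extends $\pi$.
\end{lemma}
\begin{proof}
Build a multigraph on $[n]$ by drawing, for each trading cycle of $\pi$ and of
$\sigma$, a path through its agents. A cycle of length $\ell \leq k$ contributes
$\ell - 1 \leq (1 - 1/k) \ell$ edges. The connected components partition $[n]$
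and are closed under both exchanges. By the hypothesis, some component $S$
satisfies
\[
b > (k - 1 + \epsilon) a,
\qquad \text{where} \quad
a = |S \cap \Prtk_{\pi}|
\quad \text{and} \quad
b = |S \cap \Prtk_{\sigma}| .
\]
Being connected, $S$ spans at least $|S| - 1$ edges, hence
$|S| - 1 \leq (1 - 1/k)(a + b)$. Multiplying by $k$ and rearranging, we get
\begin{equation}
\label{equation:key}
k \bigl( |S| - b \bigr) \, + \, \bigl( b - (k - 1) a \bigr) \, \leq \, k .
\end{equation}
The first term is a non-negative multiple of $k$, and the second term exceeds
$\epsilon a \geq 0$. So the first term is zero and $a < k / \epsilon$, whence
\[
|S| \, = \, b \, \leq \, (k - 1) a + k \, \leq \, k^{2} / \epsilon .
\]
Let $\tau$ consist of the trading cycles of $\sigma$ inside $S$. As $|S| = b$, we
have $\Prtk_{\tau} = S$, and therefore $\tau \in L$. Finally, $S$ is closed under
$\pi$, and $S \not\subseteq \Prtk_{\pi}$ because $b > a$.
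\end{proof}

\begin{proof}[Proof of Thm.~\ref{theorem:uniform}]
Only the approximation ratio remains. Every adoption enlarges $\Prtk_{\pi}$, so
one of the $n + 1$ passes adopts nothing, and all later passes repeat it. Hence
no entry of $L$ that respects $W$ extends the output $\pi$. If $\sigma$ respects
$W$, then so does every exchange formed by some of its trading cycles, and
Lem.~\ref{lemma:key} yields
$|\Prtk_{\sigma}| \leq (k - 1 + \epsilon) |\Prtk_{\pi}|$.
\end{proof}

\section{Upper Bound for Non-Uniform Length Functions}
\label{section:non-uniform}
Fix a non-uniform $\lambda$, and call a trading cycle \emph{short} if its length
$\ell$ satisfies $\lambda(\ell) > \lambda(k)$. As in \cite[Sec.~7]{ES24}, the
mechanism has two phases.
\begin{enumerate}
\item
Scan all short cycles over $[n]$ once, in a fixed order of non-decreasing length.
Take each cycle that respects $W$ and is disjoint from the cycles taken so far.
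Let $F$ be the set of agents in the taken cycles.
\item
Run \Sweep{} on the agents $j \in [n] - F$ with the wish lists $W_{j} - F$.
\end{enumerate}
The output consists of the cycles of both phases, and the runtime is
$n^{O(k^{2} / \epsilon)}$. The scanning order has an immediate consequence.

\begin{observation}
\label{observation:greedy}
A short cycle that respects $W$ shares an agent with a phase~1 cycle of at most
the same length. Hence, a cycle that respects $W$ and avoids $F$ is not short,
and is worth exactly $\lambda(k)$ to each of its agents.
\end{observation}

\begin{lemma}
\label{lemma:non-uniform-truthful}
The two-phase mechanism is truthful.
\end{lemma}
\begin{proof}
Let $W'$ be obtained from $W$ by shortening $W_{i}$. By the induction used in
Lem.~\ref{lemma:truthful}, the scans on $W$ and on $W'$ agree until the scan on
$W$ takes a cycle $c$ that contains $i$. If this happens, then on input $W'$
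agent $i$ ends up in $c$, in a cycle scanned after $c$, in a phase~2 cycle, or in
no cycle. None of these is worth more to her than $c$. If it never happens, then
both scans produce the same set $F$, and $i \notin F$. Her utility is then
$\lambda(k)$ or $0$ according to whether she partakes in phase~2, and
Lem.~\ref{lemma:truthful} applies.
\end{proof}

\subsection{Bounding the Approximation Ratio}

\begin{proof}[Proof of Thm.~\ref{theorem:non-uniform}]
Put $r = \max \{ k - 1 + \epsilon, \rho(\lambda) \}$ and let $\sigma$ respect
$W = W^{*}$. Consider a trading cycle $c$ of $\sigma$ that meets $F$, and let
$\ell'$ be its length. Charge $c$ to one of its agents in $F$ whose phase~1 cycle
has length $\ell \leq \ell'$. Such an agent exists by
Obs.~\ref{observation:greedy} if $c$ is short, and otherwise any agent of $c$ in
$F$ will do. We claim that
\[
\ell' \lambda(\ell') \, \leq \, r \cdot \lambda(\ell) .
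\]
If $\lambda(\ell') < \lambda(\ell)$, this follows from the definition of
$\rho(\lambda)$. Otherwise $\lambda(\ell') = \lambda(\ell) > \lambda(k)$, so
$\ell' \leq k - 1 \leq r$. The cycles of $\sigma$ are disjoint, so no agent is
charged twice. The cycles that meet $F$ thus contribute at most $r$ times the
welfare of phase~1.

The other cycles of $\sigma$ form an exchange over $[n] - F$ that respects the
input of phase~2. By Obs.~\ref{observation:greedy}, the welfare of any such
exchange is $\lambda(k)$ times its number of partaking agents. By the guarantee
of \Sweep{} (Thm.~\ref{theorem:uniform}), these cycles contribute at most
$k - 1 + \epsilon \leq r$ times the welfare of phase~2. Adding the two bounds
gives ratio $r$, and Lem.~\ref{lemma:non-uniform-truthful} gives truthfulness.
\end{proof}

\section{Additional Related Work}
\label{section:related-work}

\subsection*{Barter Exchange from a Game Theoretic View Point}
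The conclusion of Lem.~\ref{lemma:truthful} is the property that \cite{ES24} call
independence of non-partaking agents, a relative of Hatfield's consistency
\cite{Hat05}. Emek and Shpiro also prove a lower bound of $\rho(\lambda)$ for
non-uniform $\lambda$, a matching inefficient mechanism, and a lower bound of
$k - 1$ for a class of local search mechanisms. We do not revisit these results.
Recent work on truthful packing studies other forms of private information, such
as hidden donors \cite{CGHZ26} and hidden elements of a $2$-exchange system
\cite{CKKM26}.

\subsection*{Barter Exchange from a Combinatorial Optimization View Point}
Without the truthfulness requirement, local search was known to achieve ratio
$k - 1 + \epsilon$ for weighted $k$-set packing \cite{AH98} and for weighted
cycle packing \cite{BMR09}. The method of superimposing two solutions and
averaging over the components is classical for matchings \cite{HK73}, and
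Lem.~\ref{lemma:key} can be seen as an analogue of the existence of short
augmenting paths.

Ashlagi and Roth \cite[Thm.~1]{AR14} showed that an exchange whose set of
partaking agents is inclusion-maximal is a $(k - 1)$-approximation.
Inequality~\eqref{equation:key} contains this bound as the case $\epsilon = 0$.
Indeed, if $|\Prtk_{\sigma}| > (k - 1) |\Prtk_{\pi}|$, then the same proof finds
a component in which the second term is positive. The first term again vanishes,
so some trading cycles of $\sigma$ extend $\pi$, and only the bound on their
total size is lost.

\begin{thebibliography}{CKKM26}

\bibitem[ABS07]{ABS07}
D.~J. Abraham, A.~Blum, and T.~Sandholm.
Clearing algorithms for barter exchange markets: enabling nationwide kidney
exchanges.
In \emph{Proc.\ 8th ACM Conference on Electronic Commerce}, pages 295--304, 2007.

\bibitem[AH98]{AH98}
E.~M. Arkin and R.~Hassin.
On local search for weighted $k$-set packing.
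\emph{Mathematics of Operations Research}, 23(3):640--648, 1998.

\bibitem[AR14]{AR14}
I.~Ashlagi and A.~E. Roth.
Free riding and participation in large scale, multi-hospital kidney exchange.
\emph{Theoretical Economics}, 9:817--863, 2014.

\bibitem[BMR09]{BMR09}
P.~Bir\'{o}, D.~F. Manlove, and R.~Rizzi.
Maximum weight cycle packing in directed graphs, with application to kidney
exchange programs.
\emph{Discrete Mathematics, Algorithms and Applications}, 1(4):499--517, 2009.

\bibitem[CGHZ26]{CGHZ26}
I.~Caragiannis, T.~F. Gawron, K.~A. Hansen, and Y.~Zhang.
Kidney exchange with dual donors.
arXiv:2610.41466, 2026.

\bibitem[CKKM26]{CKKM26}
J.~Cembrano, M.~Klimm, M.~Knaack, and A.~Merino.
Strategyproof mechanisms without money for 2-exchange systems.
arXiv:2612.01278, 2026.

\bibitem[ES24]{ES24}
Y.~Emek and M.-E. Shpiro.
Barter exchange with bounded trading cycles.
arXiv:2410.06683, 2024.

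\bibitem[Hat05]{Hat05}
J.~W. Hatfield.
Pairwise kidney exchange: comment.
\emph{Journal of Economic Theory}, 125(2):189--193, 2005.

\bibitem[HK73]{HK73}
J.~E. Hopcroft and R.~M. Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
\emph{SIAM Journal on Computing}, 2(4):225--231, 1973.

\bibitem[RS\"{U}05]{RSU05}
A.~E. Roth, T.~S\"{o}nmez, and M.~U. \"{U}nver.
Pairwise kidney exchange.
\emph{Journal of Economic Theory}, 125(2):151--188, 2005.

\bibitem[RS\"{U}07]{RSU07}
A.~E. Roth, T.~S\"{o}nmez, and M.~U. \"{U}nver.
Efficient kidney exchange: coincidence of wants in markets with
compatibility-based preferences.
\emph{American Economic Review}, 97(3):828--851, 2007.

\end{thebibliography}

\end{document}
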